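\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\title[Heisenberg-smooth operators on Banach spaces]{Heisenberg-smooth operators on Banach spaces and Hilbert C$^*$-modules: characterization and loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rn}{{\mathbb R}^{n}}
\newcommand{\rtn}{{\mathbb R}^{2n}}
\newcommand{\Sw}{{\mathcal S}}
\newcommand{\Lin}{{\mathcal L}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\col}{{\rm col}}
\begin{document}

\begin{abstract}
Let the Heisenberg group act on a Banach space with polynomial growth and with the standard central character. We prove that the bounded operators with smooth orbit are exactly the pseudodifferential operators whose operator-valued symbols have all their derivatives bounded in a multiplier norm. The growth condition cannot be dropped, and the multiplier norm can be replaced by the supremum norm precisely for modulation spaces. For the Hilbert module $L^2(\rn)\otimes C$ over an arbitrary C$^*$-algebra $C$, this describes all Heisenberg-smooth bounded linear maps, whether or not they are adjointable or $C$-linear. We determine the exact loss of derivatives for these maps. From symbols to operators it is $n$. From operators to symbols it is $n$ if $C$ is subhomogeneous, and $3n/2$ otherwise. Melo and Merklen had characterized the adjointable Heisenberg-smooth operators for commutative, separable, unital $C$.
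\end{abstract}
\maketitle

\section{Introduction}

Let $X\neq0$ be a complex Banach space, let $\Sw^X$ be the $X$-valued Schwartz space on $\rn$, and let $\Sw$ be the scalar one. For $h\in\Sw$, $f\in\Sw^X$ and $p=(z,\zeta)\in\rtn$, put
\[
(h|f)=\int\overline{h(x)}f(x)\,dx\in X,\qquad W_pf(x)=e^{i\zeta\cdot x}f(x-z).
\]
The letter $q$ will stand for continuous seminorms on $\Sw$ and $K$ for positive constants. Both may change from line to line.

\begin{df}
A {\em tempered space over $X$} is the completion $E$ of $\Sw^X$ in a continuous norm which satisfies, for some $q$, $K$ and $N\geq0$,
\begin{align}
\|(h|f)\|_X&\leq q(h)\|f\|_E,\label{T1}\\
\|W_pf\|_E&\leq K(1+|p|)^N\|f\|_E.\label{T2}
\end{align}
If $E$ and $F$ are tempered spaces, we call $A\in\Lin(E,F)$ {\em Heisenberg smooth} if $p\mapsto A_p=W_p^{-1}AW_p$ is $C^\infty$ in operator norm. These operators form the set $\h(E,F)$.
\end{df}

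The Bochner spaces $L^u(\rn;X)$, $1\leq u<\infty$, are tempered, and so are the Sobolev spaces built on them. In fact, every strongly continuous, polynomially bounded Banach representation of the relations satisfied by the $W_p$ is a tempered space (Proposition~\ref{svn}). Our main example has $X=C$, a nonzero C$^*$-algebra. It is the Hilbert module $E_n=L^2(\rn)\otimes C$, with inner product $\langle f,f'\rangle=\int f(x)^*f'(x)\,dx$; see \cite{L}.

To a function $a:\rtn\to\Lin(X,Y)$ we associate the operator
\begin{equation}\label{op}
(O(a)f)(x)=(2\pi)^{-n/2}\int e^{ix\cdot\xi}a(x,\xi)\hat f(\xi)\,d\xi,
\end{equation}
where $\hat f(\xi)=(2\pi)^{-n/2}\int e^{-iy\cdot\xi}f(y)\,dy$. Note that $O(a)_p=O(a(\cdot+p))$.

The size of a symbol will be measured on the lattice $\Lambda=2\Z^n\times2\pi\Z^n$, with cell $P=[0,2]^n\times[0,2\pi]^n$. Fix $g\in C_c^\infty((-1,1)^n)$ with $\sum_{j\in\Z^n}|g(x-j)|^2=1$. The functions $W_\lambda g$, $\lambda\in\Lambda$, are then orthonormal in $L^2(\rn)$. Let $E^\flat$ be the completion of the finitely supported sequences $c:\Lambda\to X$ in the norm $\|\sum_\lambda(W_\lambda g)c_\lambda\|_E$.

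\begin{df}
Let $E$ and $F$ be tempered spaces over $X$ and $Y$. A family $m=(m_\lambda)_{\lambda\in\Lambda}$ in $\Lin(X,Y)$ is a {\em multiplier} if $c\mapsto(m_\lambda c_\lambda)$ extends to a bounded operator $E^\flat\to F^\flat$, whose norm we denote by $\|m\|$. Put
\[
\|a\|_{E,F}=\sup_{p\in P}\|(a(p+\lambda))_{\lambda\in\Lambda}\|.
\]
The class $\B(E,F)$ consists of the smooth $a:\rtn\to\Lin(X,Y)$ such that $\|\partial^\alpha a\|_{E,F}<\infty$ for every $\alpha$.
\end{df}

Our main result is proven in Sections~\ref{s2} and~\ref{s3}.

\begin{thm}\label{t1}
For all tempered spaces $E$ and $F$, the mapping $O$ is a bijection from $\B(E,F)$ onto $\h(E,F)$.
\end{thm}

On $E_n$ the condition on the symbol is explicit. Write $|c|^2=c^*c$ for $c\in C$. Call a family of points of $\rtn$ {\em separated} if their mutual distances in the maximum norm are at least $1$. For $a:\rtn\to\Lin(C)$, let $\|a\|_\col$ be the least $M\in[0,\infty]$ such that
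\[
\Big\|\sum_j|a(p_j)c_j|^2\Big\|\leq M^2\Big\|\sum_j|c_j|^2\Big\|
\]
for all finite separated families $(p_j)$ and all $c_j\in C$. Let $\B_\col$ be the set of smooth $a$ with $\|\partial^\alpha a\|_\col<\infty$ for every $\alpha$.

\begin{thm}\label{t2}
Let $C$ be any C$^*$-algebra. A bounded linear map $A:E_n\to E_n$ is Heisenberg smooth if and only if $A=O(a)$ for some $a\in\B_\col$. It is then a module map if and only if the values of $a$ are left multipliers of $C$, and it is adjointable if and only if they are multipliers of $C$. For symbols of these two kinds, $\|a\|_\col=\sup_p\|a(p)\|$.
\end{thm}

To measure the loss of derivatives, we say that $a$ has {\em type $(r,s)$}, where $r,s\geq1$, if its Fourier transform is supported in $[-r,r]^n\times[-s,s]^n$, the first factor being dual to $x$. Let $d=d(C)\in\{1,2,\dots,\infty\}$ be the supremum of the dimensions of the irreducible representations of $C$. One calls $C$ {\em subhomogeneous} if $d<\infty$.

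\begin{thm}\label{t3}
As $a$ ranges over the nonzero symbols of type $(r,s)$ in $\B_\col$,
\[
\sup\frac{\|O(a)\|}{\|a\|_\col}\asymp(rs)^{n/2},\qquad
\sup\frac{\|a\|_\col}{\|O(a)\|}\asymp(rs)^{n/2}\min\{d,s^n\}^{1/2},
\]
with implied constants depending only on $n$.
\end{thm}

In the H\"older--Zygmund scale, $O$ therefore loses exactly $n$ derivatives. Its inverse loses exactly $n$ if $C$ is subhomogeneous, and exactly $3n/2$ otherwise (Corollary~\ref{zyg}). Over all tempered spaces on which the $W_p$ are isometries, the optimal factor in both directions is $(rs)^n$ (Proposition~\ref{univ}).

For $E=F=L^2(\rn)$, Theorem~\ref{t1} is due to Cordes \cite{C}; see also Beals \cite{Be}. Melo and Merklen \cite{MM} considered adjointable operators on $E_n$, with $C$ separable and unital. They constructed a left inverse $S$ for $O$ and proved it injective for commutative $C$. Later they treated matrices over such algebras \cite{MM2}. Cabral and Melo \cite{CM} proved the related conjecture of Rieffel \cite{R} for all unital $C$, by an argument that avoids the surjectivity of $O$. Fulsche and van Luijk \cite{FL} extended Cordes' theorem, on Hilbert space, to other quantizations, other phase spaces and Schatten classes.

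The adjointable case of Theorem~\ref{t2} shows that $S$ is injective whether or not $C$ is commutative. Our main concern, however, is with operators that respect no inner product and no module structure. For these, norm bounds on the derivatives of the symbol are in general insufficient (Corollary~\ref{mod}), and the loss of derivatives depends on $C$. The scalar case of the first estimate in Theorem~\ref{t3} is known \cite{Su,Bo}. The norm $\|\cdot\|_\col$ is a relative of the R-boundedness conditions used on Bochner spaces \cite{PS}.

Several of our tools come from time-frequency analysis. Scalar tempered spaces are essentially the translation-modulation invariant spaces of \cite{DPPV}, and periodic symbols on spaces of this kind are studied in \cite{GM}. Sequence spaces like $E^\flat$ appear in \cite{GH,DP}. The description of a symbol class by the decay of the diagonals of a Gabor matrix is taken from \cite{GR}. Section~\ref{s4} contains the proof of Theorem~\ref{t2}. Section~\ref{s5} proves Theorem~\ref{t3}, using an idea of Hwang \cite{H} and the little Grothendieck inequality of Pisier and Haagerup. Section~\ref{s6} applies the results to Rieffel's operators.

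\section{Sequence Spaces}\label{s2}

For $p=(z,\zeta)$ and $p'=(z',\zeta')$, put $[p,p']=\zeta\cdot z'-\zeta'\cdot z$. Then
\begin{equation}\label{weyl}
W_pW_{p'}=e^{-i\zeta'\cdot z}W_{p+p'}=e^{i[p,p']}W_{p'}W_p.
\end{equation}
In particular, $\lambda\mapsto W_\lambda$ is a representation of $\Lambda$. The lattices $\Lambda$ and $\Lambda^\circ=\Z^n\times\pi\Z^n$ are each other's annihilators for $e^{i[\cdot,\cdot]}$, and $\Lambda$ has index $4^n$ in $\Lambda^\circ$. Let $\G$ consist of the functions $W_\gamma g$, where $\gamma$ runs through a set of representatives of $\Lambda^\circ/\Lambda$.

For $h\in\Sw$, $f\in\Sw^X$, $\mu\in\Lambda$ and rapidly decreasing $c:\Lambda\to X$, define
\[
U_hc=\sum_\lambda(W_\lambda h)c_\lambda,\quad (V_hf)_\lambda=(W_\lambda h|f),\quad
(\chi_pc)_\lambda=e^{i[p,\lambda]}c_\lambda,\quad(\tau_\mu c)_\lambda=c_{\lambda-\mu}.
\]
The first series converges in $\Sw^X$. Hence such sequences belong to $E^\flat$, with norm $\|U_gc\|_E$. The sequence $V_hf$ decreases rapidly. Orthonormality gives $V_gU_g=I$, and \eqref{weyl} gives
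\begin{equation}\label{cov}
W_pU_h=U_{W_ph}\chi_p,\qquad V_hW_p=\chi_pV_{W_p^{-1}h},\qquad
U_h\tau_\mu=W_\mu U_h=U_{W_\mu h}.
\end{equation}
The first formula in the next lemma is Janssen's representation \cite[Chapter 7]{G}.

\begin{lem}\label{jan}
On $\Sw^X$, for all $h,k\in\Sw$,
\[
U_kV_h=2^{-n}\sum_{\nu\in\Lambda^\circ}(W_\nu h|k)W_\nu.
\]
Moreover, $\sum_{h\in\G}U_hV_h=2^nI$.
\end{lem}

\begin{proof}
Poisson summation in the frequency component of $\lambda$ gives
\[
U_kV_hf(x)=\sum_{z\in\Z^n}\Big(\sum_{j\in\Z^n}k(x-2j)\overline{h(x-z-2j)}\Big)f(x-z).
\]
The inner sum is $2\Z^n$-periodic, with Fourier series $2^{-n}\sum_{\zeta\in\pi\Z^n}(W_{(z,\zeta)}h|k)e^{i\zeta\cdot x}$. This is the first formula. Next, $(W_\nu W_\gamma g|W_\gamma g)=e^{-i[\nu,\gamma]}(W_\nu g|g)$. The sum of these numbers over $\gamma\in\Lambda^\circ/\Lambda$ vanishes for $\nu\in\Lambda^\circ\setminus\Lambda$. For $\nu\in\Lambda$ it equals $4^n(W_\nu g|g)=4^n\delta_{\nu0}$.
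\end{proof}

From now on $E$ and $F$ are tempered, and $N$ is an exponent in \eqref{T2} for both.

\begin{lem}\label{seq}
\begin{enumerate}
\item[(a)] The operators $U_h:E^\flat\to E$ and $V_h:E\to E^\flat$ are bounded, with norms at most $q(h)$.
\item[(b)] On $E^\flat$ we have $\|\chi_p\|\leq K$ and $\|\tau_\mu\|\leq K(1+|\mu|)^N$.
\item[(c)] If $m$ is a multiplier, then $\|m_\mu\|$ and the norm of the multiplier $(m_{\lambda+\mu})_\lambda$ are at most $K(1+|\mu|)^{2N}\|m\|$.
\item[(d)] A bounded operator $B:E^\flat\to F^\flat$ commuting with all $\chi_p$ is a multiplier.
\end{enumerate}
\end{lem}

\begin{proof}
The function $p\mapsto(W_ph|k)$ is Schwartz, with seminorms bounded by $q(h)q(k)$. Lemma~\ref{jan} and \eqref{T2} therefore give $\|U_kV_h\|_{\Lin(E)}\leq q(h)q(k)$. Since $U_h=(U_hV_g)U_g$ and $\|V_hf\|_{E^\flat}=\|U_gV_hf\|_E$, we get (a).

By \eqref{cov}, $U_g\chi_p=W_pU_{W_p^{-1}g}$. So $\chi_p$ is bounded locally uniformly in $p$, and it is $\Lambda^\circ$-periodic. Together with $U_g\tau_\mu=W_\mu U_g$, this gives (b).

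Let $\delta_\lambda x$ be the sequence whose only entry is $x$, at $\lambda$. The maps $x\mapsto\delta_\lambda x$ and $c\mapsto c_\lambda=(W_\lambda g|U_gc)$ are bounded, by the continuity of the norm and \eqref{T1}. Hence $\|m_0\|\leq K\|m\|$. As $(m_{\lambda+\mu})_\lambda=\tau_{-\mu}m\tau_\mu$, part (c) follows from (b).

The mean of $e^{-i[p,\lambda]}\chi_pc$ over $p\in\rtn/\Lambda^\circ$ is $\delta_\lambda c_\lambda$. This is clear for finitely supported $c$, and follows in general by density. If $B$ commutes with the $\chi_p$, it commutes with these means. So $B\delta_\lambda x=\delta_\lambda m_\lambda x$ for some $m_\lambda\in\Lin(X,Y)$, which proves (d).
\end{proof}

\section{Inverse for $O$}\label{s3}

If $a\in\B(E,F)$, Lemma~\ref{seq}(c) gives
\begin{equation}\label{growth}
\|\partial^\alpha a(p)\|\leq K(1+|p|)^{2N}\|\partial^\alpha a\|_{E,F}.
\end{equation}
The exponent does not depend on $\alpha$, so integration by parts in \eqref{op} shows that $O(a)$ maps $\Sw^X$ continuously into $\Sw^Y$. If $O(a)=0$, then for each $x$ the function $\xi\mapsto e^{ix\cdot\xi}a(x,\xi)$ integrates to zero against every element of $\Sw$. Thus $O$ is injective, and Theorem~\ref{t1} is a consequence of the next proposition.

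\begin{pro}\label{atoms}
For a linear map $A:\Sw^X\to F$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ extends to an element of $\h(E,F)$.
\item[(ii)] $A=\sum_jU_{k_j}m^jV_{h_j}$, where $h_j,k_j\in\Sw$, the $m^j$ are multipliers, and $\sum_jq(k_j)q(h_j)\|m^j\|<\infty$ for every $q$.
\item[(iii)] $A=O(a)$ for some $a\in\B(E,F)$.
\end{enumerate}
\end{pro}

\begin{proof}
(ii)$\Rightarrow$(i). Multipliers commute with $\chi_p$, so \eqref{cov} gives
\[
(U_kmV_h)_p=U_{W_p^{-1}k}\,m\,V_{W_p^{-1}h}.
\]
The map $p\mapsto W_p^{-1}h$ is smooth with values in $\Sw$. By Lemma~\ref{seq}(a), the right side is norm smooth, and on a compact set each of its derivatives is bounded by $q(k)q(h)\|m\|$ for some $q$. The series may therefore be differentiated term by term.

(i)$\Rightarrow$(ii). Fix $h,k\in\G$ and put $B=V_kAU_h$. By \eqref{cov},
\begin{equation}\label{conj}
\chi_{-p}B\chi_p=V_{W_p^{-1}k}\,A_p\,U_{W_p^{-1}h}.
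\end{equation}
The left side is $\Lambda^\circ$-periodic and the right side is norm smooth. Hence this function has a Fourier series $\sum_{\mu\in\Lambda}e^{-i[p,\mu]}B_\mu$ in which $\|B_\mu\|$ decreases rapidly. The coefficients satisfy $\chi_pB_\mu=e^{i[p,\mu]}B_\mu\chi_p$, and $\tau_\mu$ satisfies the same relation. By Lemma~\ref{seq}(b) and (d), the operators $m^{k,h,\mu}=\tau_{-\mu}B_\mu$ are multipliers whose norms decrease rapidly in $\mu$. Their entries are
\begin{equation}\label{entries}
m^{k,h,\mu}_\lambda x=\big(W_{\lambda+\mu}k\,\big|\,A((W_\lambda h)x)\big).
\end{equation}
Lemma~\ref{jan} and \eqref{cov} now give
\begin{equation}\label{exp1}
A=4^{-n}\sum_{h,k\in\G}U_k(V_kAU_h)V_h
=4^{-n}\sum_{h,k\in\G}\sum_{\mu\in\Lambda}U_{W_\mu k}\,m^{k,h,\mu}\,V_h.
\end{equation}
Each $q(W_\mu k)$ grows at most polynomially in $\mu$, so (ii) holds.

(ii)$\Rightarrow$(iii). By Plancherel's formula, the operator $f\mapsto k\,(h|f)$ has the symbol
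\[
\rho_{k,h}(x,\xi)=(2\pi)^{n/2}e^{-ix\cdot\xi}k(x)\overline{\hat h(\xi)}.
\]
Conjugating by the $W_\lambda$ and summing, we get
\begin{equation}\label{atom}
U_kmV_h=O(b),\qquad b(p)=\sum_{\lambda\in\Lambda}\rho_{k,h}(p-\lambda)\,m_\lambda.
\end{equation}
We have $\partial^\alpha b(p+\lambda)=\sum_\mu\partial^\alpha\rho_{k,h}(p-\mu)m_{\lambda+\mu}$. Hence, by Lemma~\ref{seq}(c),
\begin{equation}\label{atomest}
\|\partial^\alpha b\|_{E,F}\leq K\|m\|\sup_{p\in P}\sum_\mu|\partial^\alpha\rho_{k,h}(p-\mu)|(1+|\mu|)^{2N}\leq q(k)q(h)\|m\|,
\end{equation}
with $q$ depending on $\alpha$. The symbols of the terms in (ii) therefore sum to some $a\in\B(E,F)$. By \eqref{growth} we may integrate term by term, and $A=O(a)$.

(iii)$\Rightarrow$(ii). Take $\varphi\in C_c^\infty(\rtn)$ with $\sum_\lambda\varphi(p-\lambda)=1$. Choose $k$ and $h$ with $k,\hat h\in C_c^\infty(\rn)$ such that $\rho=\rho_{k,h}$ has no zeros on the support of $\varphi$. Choose $L$ such that $\rho$ is supported in $(-\pi L,\pi L)^{2n}$. For $j=(j',j'')\in L^{-1}\Z^{2n}$, put
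\begin{equation}\label{coef}
m^j_\lambda=(2\pi L)^{-2n}\int e^{-ij\cdot p}\,\frac{\varphi(p)}{\rho(p)}\,a(p+\lambda)\,dp.
\end{equation}
By Lemma~\ref{seq}(c), the multiplier norm of $(\partial^\alpha a(p+\lambda))_\lambda$ is bounded for $p$ in any compact set. Integration by parts and Minkowski's inequality, applied on finitely supported sequences, then show that the $m^j$ are multipliers with rapidly decreasing norms. Fourier inversion on the cube, followed by multiplication by $\rho$, gives
\[
\varphi(p)a(p+\lambda)=\sum_je^{ij\cdot p}\rho(p)\,m^j_\lambda\qquad(p\in\rtn).
\]
Here $e^{ij\cdot p}\rho(p)=\rho_{k_j,h_j}(p)$, where $k_j=W_{(0,j')}k$ and $h_j=W_{(j'',0)}h$. Replace $p$ by $p-\lambda$, sum over $\lambda$ and use \eqref{atom}. The result is
\begin{equation}\label{exp2}
O(a)=\sum_jU_{k_j}m^jV_{h_j}.
\end{equation}
Since $q(k_j)q(h_j)$ grows at most polynomially, (ii) holds.
\end{proof}

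We can now decide when Cordes' theorem holds with no change in the symbol class. For a Banach space $Z$, let $\B^Z$ denote the smooth $Z$-valued functions which are bounded together with all their derivatives. A norm on scalar sequences is {\em solid} if it is monotone in the moduli of the entries.

\begin{cor}\label{mod}
For a tempered space $E$ over $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $O(a)$ is bounded on $E$ for every $a\in\B^{\Lin(X)}$.
\item[(b)] $O$ is a bijection from $\B^{\Lin(X)}$ onto $\h(E,E)$.
\item[(c)] On finitely supported sequences, $\|c\|_{E^\flat}\asymp\|(\|c_\lambda\|_X)_\lambda\|_*$ for some solid norm $\|\cdot\|_*$.
\end{enumerate}
\end{cor}

Lemmas~\ref{jan} and~\ref{seq} give $\|f\|_E\asymp\sum_{h\in\G}\|V_hf\|_{E^\flat}$. So (c) says that $E$ is a vector-valued modulation space, in the sense that its norm depends, up to equivalence, only on the norms of the Gabor coefficients.

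\begin{proof}
Under (c), $\|m\|\asymp\sup_\lambda\|m_\lambda\|$, and Theorem~\ref{t1} gives (b). Clearly (b) implies (a). Assume (a), and let $(m_\lambda)$ be a bounded family. By \eqref{atom}, $U_gmV_g$ has a symbol in $\B^{\Lin(X)}$. So $m=V_g(U_gmV_g)U_g$ is a multiplier. The closed graph theorem gives $\|m\|\leq K\sup_\lambda\|m_\lambda\|$. Define the solid norm
\[
\|t\|_*=\sup\{\|c\|_{E^\flat}:\ \|c_\lambda\|\leq|t_\lambda|\text{ for all }\lambda\}.
\]
If $\|c'_\lambda\|\leq\|c_\lambda\|$ for all $\lambda$, the Hahn--Banach theorem provides contractions $m_\lambda$ with $c'=mc$. Hence $\|c\|_{E^\flat}\leq\|(\|c_\lambda\|)\|_*\leq K\|c\|_{E^\flat}$.
\end{proof}

We end this section with the scope of Theorem~\ref{t1}. First, polynomial growth is necessary. Weaken \eqref{T2} to local boundedness of $\|W_p\|$, and suppose that the theorem holds for $F=E$. Every smooth $\Lambda$-periodic scalar function belongs to $\B(E,E)$, and $W_\nu$ has the symbol $e^{i[\nu,\cdot]}$. Thus $A=\sum_{\nu\in\Lambda^\circ}t_\nu W_\nu$ is bounded for every rapidly decreasing scalar sequence $(t_\nu)$. Now $t_\nu W_\nu$ is the mean of $e^{-i[\nu,p]}A_p$ over $P$, so $|t_\nu|\,\|W_\nu\|$ is bounded for every such sequence. This forces $\|W_\nu\|$ to grow at most polynomially, and \eqref{T2} follows.

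Second, nothing is lost by starting from $\Sw^X$. The proof is von Neumann's uniqueness argument. For smooth representations, results of this kind go back to du Cloux; see \cite{GGS}.

\begin{pro}\label{svn}
Let $\widetilde W_p$, $p\in\rtn$, be a strongly continuous family of bounded operators on a Banach space $E\neq0$, satisfying $\widetilde W_0=I$, \eqref{weyl} and \eqref{T2}. Then $E$ can be identified with a tempered space in such a way that $\widetilde W_p=W_p$.
\end{pro}

\begin{proof}
For $\phi\in\Sw(\rtn)$, put $\widetilde W(\phi)=\int\phi(p)\widetilde W_p\,dp$. Let $\phi_{k,h}(p)=(2\pi)^{-n}(W_ph|k)$ and $\Theta(k,h)=\widetilde W(\phi_{k,h})$. For the standard action on $L^2(\rn)$, the map $\phi\mapsto W(\phi)$ is injective and $W(\phi_{k,h})=k\,(h|\cdot)$. Products are computed from \eqref{weyl} alone. Consequently the identities
\[
\Theta(k,h)\Theta(k',h')=(h|k')\Theta(k,h'),\qquad\widetilde W_p\Theta(k,h)=\Theta(W_pk,h),
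\]
which hold on $L^2(\rn)$, also hold on $E$.

Let $X$ be the range of the idempotent $\Theta(g,g)$. Define the continuous map $\iota:\Sw^X\to E$ by $\iota f=(2\pi)^{-n}\int\widetilde W_p\,(W_pg|f)\,dp$. Then $\iota(kx)=\Theta(k,g)x$. The functions $kx$ span a dense subspace of $\Sw^X$, so $\iota W_p=\widetilde W_p\iota$ and $\Theta(g,h)\iota f=(h|f)$. Thus $\|\iota f\|$ is a norm satisfying \eqref{T1} and \eqref{T2}. For $e\in E$, the range of $\iota$ contains $\Theta(k,h)e=\iota(k\,\Theta(g,h)e)$. The $\phi_{k,h}$ span a dense subspace of $\Sw(\rtn)$. Hence the closure of the range contains every $\widetilde W(\phi)e$, and therefore contains $e$.
\end{proof}

\section{Hilbert-Module Case}\label{s4}

For $f\in E_n$, write $|f|_2^2=\langle f,f\rangle\in C$. If $\phi$ is a state of $C$, then $c\mapsto\phi(|c|^2)^{1/2}$ is a Hilbertian seminorm. The Plancherel, Cauchy--Schwarz, Bessel and Sobolev relations for Hilbert-space-valued functions therefore hold for $C$-valued functions, as relations between positive elements of $C$. In particular, $|(h|f)|^2\leq\|h\|_{L^2}^2|f|_2^2$. So $E_n$ is tempered, with $|W_pf|_2^2=|f|_2^2$. By orthonormality, $E_n^\flat$ is the standard Hilbert module, with norm $\|\sum_\lambda|c_\lambda|^2\|^{1/2}$.

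\begin{proof}[Proof of Theorem~\ref{t2}]
The sets $p+\Lambda$ are separated, so $\B_\col\subset\B(E_n,E_n)$. Conversely, let $a\in\B(E_n,E_n)$. A separated family splits into at most $K$ subfamilies, in each of which $p_j\in\lambda_j+P$ with distinct $\lambda_j\in\Lambda$. For such a subfamily, Sobolev's inequality on $P$ gives
\[
\sum_j|a(p_j)c_j|^2\leq K\sum_{\beta\leq(1,\dots,1)}\int_P\sum_j|\partial^\beta a(p+\lambda_j)c_j|^2\,dp.
\]
Hence $\|a\|_\col\leq K\max_\beta\|\partial^\beta a\|_{E_n,E_n}$. The same applies to the derivatives of $a$. Thus $\B_\col=\B(E_n,E_n)$, and the first assertion follows from Theorem~\ref{t1}.

The left multipliers of $C$ are the bounded module maps $T:C\to C$, and the multipliers are the adjointable ones. Both form closed subspaces of $\Lin(C)$. If $(e_i)$ is an approximate unit, then $Tc=\lim T(e_i)c$, so $|Tc|^2\leq\|T\|^2|c|^2$. This proves the last assertion. It also shows that a bounded family of left multipliers defines a module map on $E_n^\flat$, which is adjointable if the entries are.

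The operators $U_h$ and $V_h$ are adjoint to each other. If the values of $a$ are module maps (respectively, adjointable), then so are the entries \eqref{coef}, and hence so is the norm-convergent sum \eqref{exp2}. Conversely, if $A$ has one of the two properties, then so do the entries \eqref{entries}. By \eqref{exp1} and \eqref{atom}, so do the values of $a$.
\end{proof}

The space $E_n$ satisfies the conditions of Corollary~\ref{mod} if and only if $\dim C<\infty$. In finite dimensions, the norm of $E_n^\flat$ is equivalent to $(\sum\|c_\lambda\|^2)^{1/2}$. Otherwise $C$ contains, for every $m$, mutually orthogonal positive elements $c_1,\dots,c_m$ of norm one. The sequences $(c_1,\dots,c_m)$ and $(c_1,\dots,c_1)$ then have norms $1$ and $\sqrt m$.

\section{Loss of Derivatives}\label{s5}

In the proof of Theorem~\ref{t3}, all auxiliary functions are fixed, and $K$ depends only on $n$. We write $v_s(x)=v(x/s)$.

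\begin{lem}\label{bes}
Let $v\in\Sw$ and $s>0$. Suppose that each translate of $[0,s)^n\times[0,1/s)^n$ contains $p_j$ for at most $m$ indices $j$. Then, with $K$ depending only on $v$,
\[
\sum_j|(W_{p_j}v_s|f)|^2\leq Kms^n|f|_2^2,\qquad
\Big|\sum_j(W_{p_j}v_s)c_j\Big|_2^2\leq Kms^n\sum_j|c_j|^2.
\]
\end{lem}

\begin{proof}
The unitary dilation $f\mapsto s^{-n/2}f_s$ carries $W_{(z/s,s\zeta)}$ to $W_{(z,\zeta)}$, so we may take $s=1$. Since $|(W_pv|W_{p'}v)|\leq K(1+|p-p'|)^{-2n-1}$, Schur's test bounds the Gram matrix of the $W_{p_j}v$ by $Km$. Both inequalities follow.
\end{proof}

We use the following theorem of Haagerup \cite{Ha}; see also \cite[Theorem 8.1]{Pi}. If $T$ is a bounded linear map from a C$^*$-algebra to a Hilbert space, then there are states $\phi_1,\phi_2$ such that $\|Ty\|^2\leq\|T\|^2(\phi_1(y^*y)+\phi_2(yy^*))$ for all $y$.

\begin{lem}\label{gro}
If $d<\infty$, every bounded linear map $B$ on $E_n$ satisfies
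\[
\Big\|\sum_j|Bf_j|_2^2\Big\|\leq(1+d)\|B\|^2\Big\|\sum_j|f_j|_2^2\Big\|.
\]
\end{lem}

\begin{proof}
An orthonormal basis of $L^2(\rn)$ identifies $E_n$ with the first column of ${\mathcal K}(\ell^2)\otimes C$, which is the range of a contractive projection. For each state $\phi$ of $C$, apply Haagerup's theorem to this projection followed by $B$, with the seminorm $\phi(|\cdot|_2^2)^{1/2}$ on the target. This gives
\[
\Big\|\sum|Bf_j|_2^2\Big\|\leq\|B\|^2\Big(\Big\|\sum|f_j|_2^2\Big\|+\Big\|\sum f_jf_j^*\Big\|\Big).
\]
If $\sigma$ is an irreducible representation of $C$, the norm of $({\rm id}\otimes\sigma)(\sum f_jf_j^*)$ is at most its trace. That trace equals ${\rm Tr}\,\sigma(\sum|f_j|_2^2)\leq d\,\|\sum|f_j|_2^2\|$. Take the supremum over $\sigma$.
\end{proof}

\begin{lem}\label{kap}
Let $m\leq d$ be a positive integer. Choose an irreducible representation $\sigma$ of $C$ and orthonormal vectors $e_1,\dots,e_m$ in its space, and let $\ell_j(c)=(e_1|\sigma(c)e_j)$. Then $\sum_j|\ell_j(c)|^2\leq\|c\|^2$. For each $\varepsilon>0$ there are $c_1,\dots,c_m\in C$ with $\|\sum|c_j|^2\|\leq1$ and $|\ell_i(c_j)-\delta_{ij}|<\varepsilon$.
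\end{lem}

\begin{proof}
The first claim is Bessel's inequality for $\sigma(c)^*e_1$. The $m\times m$ operator matrix whose first column is $(e_1(e_j|\cdot))_j$, and whose other columns vanish, has norm one. By Kaplansky's density theorem, it is a strong limit of images of contractions in $M_m(C)$. Take $(c_j)$ to be the first column of a suitable one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $a\in\B_\col$ have type $(r,s)$, and let $A=O(a)$. Fix an even real $w\in C_c^\infty(\rn)$ equal to $1$ near $[-1,1]^n$. We make three preliminary observations.

First, \eqref{op} expresses $(Af)(x)$ as a distribution supported in $x+[-s,s]^n$ applied to $f$. So $f$ may be replaced by $w_s(\cdot-x)f$. This gives
\begin{equation}\label{loc}
(Af)(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}G(x,\xi)\,d\xi,\qquad G(p)=a(p)(W_pw_s|f).
\end{equation}
For the same reason,
\begin{equation}\label{point}
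a(p)c=(A_p(w_sc))(0).
\end{equation}

Second, $b=r^{-|\beta|}\partial_x^\beta a$ is an integral of translates of $a$ against a kernel whose $L^1$ norm does not depend on $r$. Hence we have Bernstein's inequalities
\begin{equation}\label{bern}
\|b\|_\col\leq K\|a\|_\col,\qquad\|O(b)\|\leq K\|A\|.
\end{equation}

Third, the weight $\omega_r(\eta)=\prod_i(1+\eta_i^2/r^2)=\sum_\alpha r^{-2|\alpha|}\eta^{2\alpha}$ satisfies $\int\omega_r^{-1}=(\pi r)^n$. Here and below, $\alpha,\beta,\gamma\leq(1,\dots,1)$. The symbol $\sum_{b,v}$ will denote the finite sum over $b=r^{-|\beta|}\partial_x^\beta a$ and $v=\partial^\gamma w$.

\smallskip
{\em Upper bound for $O$.} Let $\widetilde G$ be the Fourier transform of $G$ in $x$. By \eqref{loc},
\[
\widehat{Af}(\eta)=(2\pi)^{-n}\int\widetilde G(\eta-\xi,\xi)\,d\xi.
\]
As in \cite{H}, apply Cauchy--Schwarz with the weight $\omega_r(\eta-\xi)$ and integrate in $\eta$. Plancherel's and Leibniz's formulas, together with $rs\geq1$, yield
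\begin{equation}\label{hw}
|Af|_2^2\leq Kr^n\sum_\alpha r^{-2|\alpha|}\int|\partial_x^\alpha G(p)|^2dp
\leq Kr^n\sum_{b,v}\int|b(p)(W_pv_s|f)|^2dp.
\end{equation}
Consider the lattice $\Gamma=\{(j+\sqrt2\,l,\ j-\sqrt2\,l):j,l\in\Z^n\}$. Each of its nonzero points $(z,\zeta)$ has $|z_i\zeta_i|=|j_i^2-2l_i^2|\geq1$ for some $i$. So every translate of $\Gamma$ is separated, and satisfies the hypothesis of Lemma~\ref{bes} with $m=1$ for every $s$. Therefore
\[
\Big\|\sum_{p\in p_0+\Gamma}|b(p)(W_pv_s|f)|^2\Big\|\leq Ks^n\|b\|_\col^2\|f\|^2.
\]
Integrate over $p_0$ in a cell of $\Gamma$. By \eqref{hw} and \eqref{bern}, $\|A\|^2\leq K(rs)^n\|a\|_\col^2$.

\smallskip
{\em Upper bound for the inverse.} For $u\in\Sw^C$, Fourier inversion and Cauchy--Schwarz give $|u(0)|^2\leq Kr^n\sum_\alpha r^{-2|\alpha|}|\partial^\alpha u|_2^2$. Apply this to \eqref{point}, using $\partial^\alpha O(a)=\sum_{\beta+\gamma=\alpha}O(\partial_x^\beta a)\partial^\gamma$ and the unitarity of $W_p$. We get
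\begin{equation}\label{inv}
|a(p)c|^2\leq Kr^n\sum_{b,v}|O(b)((W_pv_s)c)|_2^2.
\end{equation}
Let $(p_j)$ be finite and separated, and let $\|\sum|c_j|^2\|\leq1$. Put $f_j=(W_{p_j}v_s)c_j$ and $B=O(b)$. The sum $\sum_j|Bf_j|_2^2$ is the mean of $|B\sum_j\epsilon_jf_j|_2^2$ over all choices of signs $\epsilon_j$. Lemma~\ref{bes} applies with $m\leq(2s)^n$, so
\[
\Big\|\sum_j|Bf_j|_2^2\Big\|\leq Ks^{2n}\|B\|^2.
\]
If $d<\infty$, Lemma~\ref{gro} bounds the same quantity by $Kds^n\|B\|^2$. By \eqref{inv} and \eqref{bern}, $\|a\|_\col^2\leq K(rs)^n\min\{d,s^n\}\|A\|^2$.

\smallskip
{\em Lower bound for $O$.} Fix $0\leq\theta\in\Sw$ such that $\theta\geq1$ on $[-3,3]^n$ and $\hat\theta$ is supported in $[-\frac12,\frac12]^n$. Fix $0\leq\psi\in C_c^\infty((-1,1)^n)$ with $\psi\geq1$ on $[-\frac12,\frac12]^n$. The scalar symbol
\begin{equation}\label{ex1}
a(x,\xi)=r^n\int\theta(r(x-y))\psi(y/s)e^{-iy\cdot\xi}\,dy
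\end{equation}
has type $(r,s)$, and $\|a\|_\col=\sup|a|\leq K$. Its operator is
\[
O(a)f(x)=r^n\int\psi((x-y)/s)\theta(ry)f(y)\,dy.
\]
Take $f(y)=\theta(ry)$, whose $L^2$ norm is $Kr^{-n/2}$. Keeping only $|y|_\infty\leq1/(4r)$ in the integral, we see that $O(a)f\geq2^{-n}$ on $[-s/4,s/4]^n$. Testing on $fc$, with $\|c\|=1$, gives $\|O(a)\|\geq K^{-1}(rs)^{n/2}$.

\smallskip
{\em Lower bound for the inverse.} Let $m=\min\{d,(\lfloor s\rfloor+1)^n\}$. Choose distinct points $x_1,\dots,x_m$ of $2\Z^n\cap[0,2s]^n$, functionals $\ell_j$ as in Lemma~\ref{kap}, and $e\in C$ of norm one. Put
\[
k_j(x)=r^{n/2}\theta(r(x-x_j)),\qquad h=s^{-n/2}\theta_s,\qquad
A^0f=\sum_jk_j\,\ell_j((h|f))\,e.
\]
Lemma~\ref{bes}, with $1/r$ in place of $s$, and Lemma~\ref{kap} give
\[
\|A^0f\|^2\leq K\sum_j|\ell_j((h|f))|^2\leq K\|f\|^2.
\]
Hence $A=(2\pi)^{-n/2}\int\hat\psi(\zeta)(A^0)_{(0,-\zeta/s)}\,d\zeta$ also has norm at most $K$. The kernel of $A$ is that of $A^0$ multiplied by $\psi((x-y)/s)$. Thus $A=O(a)$, where
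\begin{equation}\label{ex2}
a(x,\xi)c=\sum_jk_j(x)\,\ell_j(c)\,e\int h(x-y)\psi(y/s)e^{-iy\cdot\xi}\,dy.
\end{equation}
This is an $\Lin(C)$-valued Schwartz function, so it belongs to $\B_\col$. It has type $(r,s)$, because $r/2+1/(2s)\leq r$.

At the point $(x_j,0)$, the integral in \eqref{ex2} is at least $s^{n/2}$, and $k_j(x_j)\geq r^{n/2}$. Take the $c_j$ of Lemma~\ref{kap} and let $\varepsilon\to0$. Then $a(x_j,0)c_j\to t_je$, with $t_j\geq(rs)^{n/2}$. The points $(x_j,0)$ are separated, so $\|a\|_\col^2\geq m(rs)^n$. Since $m\geq\min\{d,s^n\}$, the proof is complete.
\end{proof}

The points $(x_j,0)$ lie in $\Lambda$. So the factor $\min\{d,s^n\}^{1/2}$ is already forced by the multiplier norm of Theorem~\ref{t1}.

We turn to finite regularity. For $t>0$, let $\h^t$ be the space of $A\in\Lin(E_n)$ for which $p\mapsto A_p$ is of H\"older--Zygmund class $C^t_*$ in operator norm. Let $\B^t$ be the space of continuous $a$ with $\|a\|_\col<\infty$ for which $p\mapsto a(\cdot+p)$ is of class $C^t_*$ in the norm $\|\cdot\|_\col$. For such $a$, the equation $A=O(a)$ means that $(h|Af)=(h|O(a)f)$ for all $h\in\Sw$ and $f\in\Sw^C$. This relation is preserved under norm limits, and each of $a$ and $A$ determines the other.

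\begin{cor}\label{zyg}
Let $t,\kappa>0$. Then $O(\B^{t+\kappa})\subset\h^t$ if and only if $\kappa\geq n$. The inclusion $\h^{t+\kappa}\subset O(\B^t)$ holds if and only if $\kappa\geq n$ when $C$ is subhomogeneous, and if and only if $\kappa\geq3n/2$ when it is not.
\end{cor}

\begin{proof}
Both actions of $\rtn$ are isometric, so the usual Littlewood--Paley description of $C^t_*$ applies. Let $u^{(j)}$, $j\geq0$, be the dyadic pieces of a symbol or operator $u$, obtained by integrating its orbit against the usual kernels. Then $\|u\|_t\asymp\sup_j2^{jt}\|u^{(j)}\|$. Conversely, a series whose $j$th term has spectrum in $[-2^{j+1},2^{j+1}]^{2n}$ and norm at most $K2^{-jt}$ has a sum of class $C^t_*$.

The pieces of an operator are Heisenberg smooth, and $O$ commutes with integration of orbits. By Theorem~\ref{t2}, the $j$th piece therefore has a symbol in $\B_\col$ of type $(2^{j+1},2^{j+1})$. Applying Theorem~\ref{t3} to each piece proves the inclusions.

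Suppose now that $\h^{t+\kappa}\subset O(\B^t)$. The closed graph theorem gives $\|a\|_t\leq K\|O(a)\|_{t+\kappa}$. Applied to the pieces of $a\in\B_\col$, this yields $\|a^{(j)}\|_\col\leq K2^{j\kappa}\|O(a)\|$. If $a$ has type $(r,r)$, summation gives $\|a\|_\col\leq Kr^\kappa\|O(a)\|$. Letting $r\to\infty$ in Theorem~\ref{t3} gives the stated bound on $\kappa$. The other inclusion is treated in the same way.
\end{proof}

For general spaces the loss is larger.

\begin{pro}\label{univ}
Suppose that the $W_p$ are isometries of $E$ and $F$. If $a\in\B(E,F)$ has type $(r,s)$, then
\[
\|O(a)\|\leq K(rs)^n\|a\|_{E,F},\qquad\|a\|_{E,F}\leq K(rs)^n\|O(a)\|,
\]
with $K$ depending only on $n$. For $E=F=L^1(\rn)$, the factor $(rs)^n$ is optimal in both inequalities.
\end{pro}

\begin{proof}
Both norms are now invariant under translation of $a$. As in \eqref{bern}, an $x$-derivative therefore costs a factor $Kr$ and a $\xi$-derivative costs $Ks$. Integrate by parts at most twice in each variable, in \eqref{coef} and in the Fourier coefficients of \eqref{conj}. With $\mu=(\mu',\mu'')$, we get
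\[
\|m^j\|\leq\frac{K\|a\|_{E,F}}{\omega_r(j')\omega_s(j'')},\qquad
\|m^{k,h,\mu}\|\leq\frac{K\|O(a)\|}{\omega_s(\mu')\omega_r(\mu'')}.
\]
The reciprocals of these weights have sums at most $K(rs)^n$. By \eqref{cov} and Lemma~\ref{seq}, $U_{k_j}$ and $V_{h_j}$ are uniformly bounded, so \eqref{exp2} gives the first inequality. The function $|\rho_{W_\mu k,h}|$ is a translate of $|\rho_{k,h}|$. Hence \eqref{exp1} and the first bound in \eqref{atomest}, with $N=0$ and $\alpha=0$, give the second.

Let $E=F=L^1(\rn)$. Then
\[
\|c\|_{E^\flat}\asymp\sum_{j\in\Z^n}\int_{[0,1]^n}\Big|\sum_{l\in\Z^n}c_{(2j,2\pi l)}e^{2\pi il\cdot x}\Big|\,dx.
\]
For the symbol \eqref{ex1}, each $a(x,\cdot)$ is the Fourier transform of a function of $L^1$ norm at most $K$. So $\|a\|_{E,E}\leq K$, while the test function $\theta(r\,\cdot)$ gives $\|O(a)\|\geq K^{-1}(rs)^n$. For the symbol \eqref{ex2}, with $C={\mathbb C}$, we have $\|O(a)\|\leq K\|k_1\|_{L^1}\|h\|_\infty\leq K(rs)^{-n/2}$, while $\|a\|_{E,E}\geq|a(x_1,0)|\geq(rs)^{n/2}$.
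\end{proof}

\section{Rieffel's Operators}\label{s6}

Let $J$ be a real skew-symmetric $n\times n$ matrix. Let $L_\Phi$ be the operator with symbol $c\mapsto\Phi(x+J\xi)c$, and let $R_\Psi$ be the operator with symbol $c\mapsto c\,\Psi(x-J\xi)$. Rieffel \cite[Chapter 4]{R} conjectured that the Heisenberg-smooth adjointable operators commuting with the $R_\Psi$ are the $L_\Phi$. This is proven for unital $C$ in \cite{CM}. The operators $R_\Psi$ are in general not module maps. Theorem~\ref{t2} covers them as well, and so describes both commutants. As in Merklen's work \cite{M}, it is enough to assume that $A$ is {\em translation smooth}, meaning that $z\mapsto A_{(z,0)}$ is norm smooth.

\begin{thm}
Let $C$ be any C$^*$-algebra, and let $A$ be a translation-smooth bounded linear map on $E_n$.
\begin{enumerate}
\item[(a)] $A$ commutes with all $R_\Psi$, $\Psi\in\Sw^C$, if and only if $A=L_\Phi$ for a smooth left-multiplier-valued $\Phi$ whose derivatives of all orders $\geq0$ are bounded. If $C$ is unital, $A$ is then automatically adjointable.
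\item[(b)] $A$ commutes with all $L_\Phi$, $\Phi\in\Sw^C$, if and only if $A=R_\Psi$ for a smooth right-multiplier-valued $\Psi$ such that, for every $\alpha$,
\begin{equation}\label{right}
\Big\|\sum_j|c_j\,\partial^\alpha\Psi(x_j)|^2\Big\|\leq K_\alpha\Big\|\sum_j|c_j|^2\Big\|
\end{equation}
for all finite families $x_j\in\rn$, $c_j\in C$.
\end{enumerate}
Condition \eqref{right} holds for every $\Psi\in\B^C$ if and only if $C$ is subhomogeneous.
\end{thm}

\begin{proof}
For $\Phi,\Psi\in\Sw^C$, Fourier inversion gives
\[
L_\Phi f=(2\pi)^{-n/2}\int\hat\Phi(v)\,W_{(Jv,v)}f\,dv,\qquad
R_\Psi f=(2\pi)^{-n/2}\int(W_{(-Jv,v)}f)\,\hat\Psi(v)\,dv.
\]
Let $\hat\Psi$ approximate a point mass, and use an approximate unit of $C$. We find that $A$ commutes with all $R_\Psi$ if and only if it commutes with all right multiplications by $C$ and with all $W_{(-Jv,v)}$. In that case $A_{(z,\zeta)}=A_{(z+J\zeta,0)}$, so $A$ is Heisenberg smooth and $A=O(a)$ with $a\in\B_\col$. Since $O$ is injective, the two commutation properties say exactly that the values of $a$ are left multipliers and that $a(x,\xi)=a(x+J\xi,0)$. Theorem~\ref{t2} now gives (a).

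Part (b) follows in the same way, with left and right exchanged and $J$ replaced by $-J$. Any finite family $(x_j)$ has the form $(y_j-J\xi_j)$ with the points $(y_j,\xi_j)$ separated. So the symbol of $R_\Psi$ belongs to $\B_\col$ exactly when \eqref{right} holds.

If $d<\infty$, taking traces in irreducible representations gives \eqref{right} with $K_\alpha=d\sup\|\partial^\alpha\Psi\|^2$. If $d=\infty$, take for each $m$ the elements $c_j$ of Lemma~\ref{kap}, with $\varepsilon=1/2$. Then
\[
\Big\|\sum_j|c_jc_j^*|^2\Big\|\geq\sum_j\|\sigma(c_j)^*e_1\|^4\geq\sum_j|\ell_j(c_j)|^4\geq\frac m{16}.
\]
A sum of disjointly supported bump functions gives $\Psi\in\B^C$ whose values include all these $c_j^*$, for all $m$. This $\Psi$ violates \eqref{right}.
\end{proof}

\end{document}
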